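\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Proper codes for error detection exist in every dimension when the length is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that for all $n\ge k\ge1$ some binary linear $[n,k]$ code is proper for error detection. Earlier general results require $n$ to be of order $4^k$. We prove the conjecture for every $k$ as soon as $n$ exceeds an absolute constant, so that at most finitely many pairs $(n,k)$ remain. The code can be chosen so that its dual is proper too. We also construct explicit proper codes for all $k$ and all $n\ge\frac94\,2^k$.
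\end{abstract}

\section{Introduction}

A binary linear $[n,k]$ code used for error detection on the binary symmetric channel fails when the error pattern is a non-zero codeword. The code is \emph{proper} if the probability of this event increases with the bit error probability on $[0,1/2]$. The theory is presented in \cite{K}, and \cite{DDN} surveys families known to be proper.

The conjecture that a proper $[n,k]$ code exists whenever $1\le k\le n$ has mainly been approached by fixing $k$ and taking $n$ large. The condition $n\ge(2^k-1)(2^k-3)$ of \cite[Theorem 2.64]{K} was weakened by Kl{\o}ve and Yari \cite{KY}. Baldi, Bianchi, Chiaraluce, and Kl{\o}ve \cite{BBCK} then used punctured simplex codes to obtain proper codes for
\begin{equation}\label{old}
n\ge 2^{2k-6}-3\cdot2^{k-3}+2,\qquad k\ge6.
\end{equation}
To our knowledge this is still the best general bound. They also showed that their codes cannot give a bound of smaller order than $4^k/k$.

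Our main result, Theorem \ref{main}, removes the dependence on $k$: \emph{there is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $1\le k<n$, some $[n,k]$ code and its dual are both proper.} The constant is very large, and we do not settle the conjecture for $n<n_0$. Theorem \ref{explicit} is explicit and improves (\ref{old}) for every $k\ge7$.

The main proof is probabilistic. We reweight the uniform distribution on codes so as to favour codes which, like their duals, have slightly fewer light words than average. To analyze the reweighting we need moments of the weight distribution of order a little above $\sqrt{\min(k,n-k)}$. The expansion of such moments as a sum over subspaces is taken from Linial and Mosheiff \cite{LM}, who showed that the high normalized moments of the number of words of a given weight are unbounded. Hao, Huang, Livshyts, and Tikhomirov \cite{HHLT} compared moments with those of independent words in order to find the law of the minimum distance. We show that after a small correction of the test functions, the moments are those of two coupled Poisson models, one for the code and one for its dual. The main tool is a hypercontractive uncertainty principle of a known type, see \cite{PS}.

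Section \ref{sec:ed} restates properness as two linear inequalities, and Section \ref{sec:con} gives the explicit construction. In Section \ref{sec:mom} we compute the moments, in Section \ref{sec:ens} we define the weighted ensemble, and in Section \ref{sec:pue} we prove the main theorem. Section \ref{sec:sum} is a summary. Two appendices contain the proof of Lemma \ref{TV}.

\section{Error detection}\label{sec:ed}

Let $C$ be an $[n,k]$ code, put $r=n-k$, and let $A_w$ count the codewords $c$ of weight $|c|=w$. The probability of undetected error is
\[P_{\rm ue}(C,p)=\sum_{w=1}^nA_wp^w(1-p)^{n-w}.\]
We use a variable $t\in(0,1)$, and always write
\[p=\frac t{1+t},\qquad \omega=\frac{t^2}{1+t^2},\qquad \bar t=\frac{1-t}{1+t}.\]
The map $t\mapsto\bar t$ is a decreasing involution. Induction on $j$ gives
\begin{equation}\label{tel}
\sum_{w<j}\binom nw(pn-w)t^w=(1-p)\,j\binom njt^j\qquad(0\le j\le n+1).
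\end{equation}

For $f:\F^n\to\mathbb R$ let $\hat f(u)=2^{-n/2}\sum_cf(c)(-1)^{u\cdot c}$. Norms and inner products refer to counting measure, and $\|f\|=\|f\|_2$. A function or set is \emph{symmetric} if it depends only on the weight. Define
\begin{equation}\label{X}
X(f)=2^{r/2}\sum_{c\in C\setminus\{0\}}f(c)-2^{-r/2}\sum_{c\in\F^n}f(c)
=2^{k/2}\sum_{u\in C^\perp\setminus\{0\}}\hat f(u)-2^{-k/2}\sum_{u\in\F^n}\hat f(u).
\end{equation}
The two expressions agree by Poisson summation. We consider the inequalities
\begin{align}
\sum_{w\ge1}wA_wt^w&\le2^{-r}nt(1+t)^{n-1},\tag{A}\\
\sum_{w\ge1}(pn-w)A_wt^w&\le0.\tag{B}
\end{align}
Put $\varphi_t(w)=w$ in case (A) and $\varphi_t(w)=pn-w$ in case (B). By (\ref{tel}) with $j=n+1$, each inequality says that $X(f)\le0$ for $f(c)=\varphi_t(|c|)t^{|c|}$.

\begin{lemma}\label{AB}
a) $C$ is proper if and only if it satisfies (B) for all $t$.

b) The transform of $\varphi_t(|c|)t^{|c|}$ in one case is a positive multiple of $\varphi_{\bar t}(|u|)\bar t^{\,|u|}$ in the other case. Hence $C$ satisfies (A) at $t$ if and only if $C^\perp$ satisfies (B) at $\bar t$.
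\end{lemma}
\begin{IEEEproof}
The derivative of $P_{\rm ue}(C,p)$ is $p^{-1}(1-p)^{n-1}\sum_{w\ge1}(w-pn)A_wt^w$, which gives a). Applying $t\,d/dt$ to $\sum_ct^{|c|}(-1)^{u\cdot c}=(1+t)^n\bar t^{\,|u|}$ gives
\[\sum_c|c|t^{|c|}(-1)^{u\cdot c}=\frac{2t(1+t)^n}{1-t^2}\Bigl(\frac{n\bar t}{1+\bar t}-|u|\Bigr)\bar t^{\,|u|}.\]
Now b) follows from Fourier inversion and (\ref{X}).
\end{IEEEproof}

\section{A construction of long codes}\label{sec:con}

We use a spread, as in Dillon's construction of bent functions \cite{Di}. Let $k\ge2$ and $Q=2^{\lfloor k/2\rfloor}$, and regard $\mathbb F_Q^2$ as a binary space with a dot product. List its non-zero vectors line by line, running through the $Q+1$ lines through the origin, and append the zero vector. Repeat this list periodically to get $v_1,v_2,\ldots$

\begin{lemma}\label{spread}
For $u\ne0$ and all $n$ we have $\bigl|\sum_{i\le n}(-1)^{u\cdot v_i}\bigr|\le3Q/2$.
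\end{lemma}
\begin{IEEEproof}
A line contributes $Q-1$ if it is orthogonal to $u$, and $-1$ otherwise. A full period contributes $0$, so exactly one line is orthogonal to $u$. Delete the full periods. If $Q+1$ complete lines remain, the sum is $-1$. Otherwise $i\le Q$ complete lines remain, and they contribute $-i$ or $Q-i$. The incomplete line contributes at most $Q/2$ in absolute value, unless it is orthogonal to $u$. In that case the total lies in $[-i,Q-1]$.
\end{IEEEproof}

Let $C$ consist of the words $(a+u\cdot v_i)_{i\le n}$, where $a\in\F$ and $u$ runs through a fixed binary subspace of dimension $k-1$. For $k=1$ let $C$ be the repetition code.

\begin{theorem}\label{explicit}
a) If $n\ge\frac94\,4^{\lfloor k/2\rfloor}$, then $C$ is a proper $[n,k]$ code.

b) If $n\ge5\cdot2^k$, then $C^\perp$ is also proper.
\end{theorem}
\begin{IEEEproof}
The words with $u\neq0$ form complementary pairs with $n-2|c|=\pm b$. By Lemma \ref{spread}, $b^2\le n$ in a) and $b^2\le n/2$ in b). In particular the dimension is $k$. Put $t=e^{-2\theta}$ and $x=\bar t=\tanh\theta$. Since $b$ is an integer, $b\tanh b\theta\le b^2\tanh\theta$, so $\cosh(b\theta)/\cosh^{b^2}\theta$ is non-increasing in $\theta$.

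a) A pair contributes $2\cosh(b\theta)/(2\cosh\theta)^n$ to $P_{\rm ue}$. This increases with $p$ (as in \cite[Lemma 3.5]{K}), and so does the term $p^n$ of the all-one word.

b) By Lemma \ref{AB} we must prove (A) for $C$. Divide (A) by $2^{-n}nt(1+t)^{n-1}$, so that the right side becomes $2^k$. A word with $n-2|c|=b$ then contributes $(1-b/n)e^{b\theta}(1+x)\cosh^{2-n}\theta$. Thus the all-one word contributes $2(1-x)^{n-1}$, and a pair at most $2(1+x)(1-x^2)^{n/4-1}$. It suffices to show that
\[(2^{k-1}-1)(1+x)e^{-(n/4-1)x^2}+(1-x)^{n-1}\le2^{k-1}.\]
This is clear for $x\ge x_1=4/(n-4)$. On $[0,x_1]$ the left side is at most the convex function $(2^{k-1}-1)(1+x)+(1-x)^{n-1}$. This function equals $2^{k-1}$ at $0$ and is at most $2^{k-1}-1+\frac23+e^{-4}$ at $x_1$.
\end{IEEEproof}

\section{Weight distribution of a random code}\label{sec:mom}

From now on we assume that
\begin{equation}\label{range}
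k\le r,\qquad n<5\cdot2^k,\qquad k\text{ exceeds a large absolute constant.}
\end{equation}
The code $C$ is uniformly distributed over all $[n,k]$ codes. The constants in $O$, $\lesssim$ and $\asymp$ are absolute. A quantity is \emph{negligible} if it is $O(2^{-\sigma k})$ for an absolute $\sigma>0$; it remains so after multiplication by $2^{o(k)}$. We use the Chernoff and Hoeffding bounds for binomial tails freely. Put
\[\epsilon=10^{-4},\qquad\zeta=2^{-k/1000},\qquad\eta=2^{-k^{1-3\epsilon}},\qquad B_j=\{u:\min(|u|,n-|u|)\le j\}.\]

\begin{lemma}\label{UP}
a) If $f$ is supported on at most $2^{n-m}$ words and $\hat g$ is supported on $B_j$, then $\ip fg^2\le2^{1+j-m/3}\|f\|^2\|g\|^2$.

b) If $\kappa\le n/2$ is large enough, then $\binom nj>2^{1.02\kappa}$ for $0.23\kappa\le j\le n-0.23\kappa$. Hence a symmetric set with at most $2^{1.02\kappa}$ elements lies in $B_{0.23\kappa}$.
\end{lemma}
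\begin{IEEEproof}
a) Bonami's inequality \cite{Bo} states that
\[\Bigl(2^{-n}\sum_u2^{-|u|}\hat f(u)^2\Bigr)^{1/2}\le\Bigl(2^{-n}\sum_c|f(c)|^{3/2}\Bigr)^{2/3}.\]
With H\"older's inequality this gives $\sum_{|u|\le j}\hat f(u)^2\le2^{j-m/3}\|f\|^2$. Apply the same bound to $(-1)^{|c|}f(c)$, and use the Cauchy--Schwarz inequality.

b) The coefficient is at least $\binom{\lfloor2\kappa\rfloor}{\lceil0.23\kappa\rceil}$, and the binary entropy of $0.115$ exceeds $0.514$.
\end{IEEEproof}

We describe symmetric functions by sequences $y=(y_0,\ldots,y_n)$ in two ways.
\begin{itemize}
\item On the \emph{primal side}, $y$ stands for $f(c)=2^{-r/2}y_{|c|}$. Here we put $\rho=r$ and $d'=\lfloor n/2-0.51\sqrt{nk}\rfloor$, and $A_w$ refers to $C$.
\item On the \emph{dual side}, $y$ stands for the $f$ with $\hat f(u)=2^{-k/2}y_{|u|}$. Here we put $\rho=k$ and $d'=\lfloor0.33k\rfloor$, and $A_w$ refers to $C^\perp$.
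\end{itemize}
On either side, with $a_w=2^{-\rho}\binom nw$,
\[\|y\|^2=\sum_wa_wy_w^2,\qquad X(y)=\sum_{w\ge1}A_wy_w-\sum_{w\ge0}a_wy_w.\]
Let $\|y\|_*=\max(\|y\|,\max_w|y_w|)$. Let $\cP$ and $\cD$ be the classes of primal and dual sequences, respectively, that are supported on $[1,d']$ and have $\|y\|_*\le1$. By Hoeffding's bound, a function in $\cP$ is supported on at most $2^{n-3k/4}$ words. Lemma \ref{UP}a) gives two facts.
\begin{itemize}
\item[(I)] If $y$ is a dual sequence supported on $[0,0.24k]$ and $g\in\cP$, then $\ip yg/\|y\|$ is negligible.
\item[(II)] If $f$ is supported on at most $k2^r$ words and $g\in\cD$, then $\ip fg/\|f\|$ is negligible.
\end{itemize}

Call a symmetric function $f$ \emph{regular} if
\begin{equation}\label{tame}
\|f\|\le1,\qquad\|f\|_\infty\le2^{-r/2},\qquad\|\hat f\|_\infty\le2^{-k/2},
\end{equation}
and at least one of the following holds:
\[\text{(P)}\quad\|f\|_1\le\zeta2^{n/2},\qquad\qquad\text{(D)}\quad\hat f\text{ has norm at most $\zeta$ outside }B_{0.33k}.\]
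Call $f$ \emph{strong} if $\|\hat f\|_\infty\le\eta2^{-k/2}$ and $\|f\|_1\le\eta2^{n/2}$. A member of $\cD$ that is not strong is \emph{exceptional}. The next lemma is the correction mentioned in the introduction.

\begin{lemma}\label{corr}
For each $g\in\cP\cup\cD$ there is a function $\tilde g$ such that $\tilde g$ and its transform vanish at $0$, and

a) $\|\tilde g-g\|\le\zeta$, and $\tilde g/2$ is regular;

b) $\|\hat{\tilde g}\|_\infty\le2\zeta2^{-k/2}$ if $g\in\cP$, and $\|\tilde g\|_\infty\le2\zeta2^{-r/2}$ if $g\in\cD$;

c) $\tilde g/2$ is strong unless $g$ is exceptional.
\end{lemma}
\begin{IEEEproof}
For $g\in\cP$, let $\hat h$ be the restriction of $\hat g$ to the set where $|\hat g|>\zeta2^{-k/2}$. This set has at most $2^{1.002k}$ elements, so it lies in $B_{0.23k}$. For $g\in\cD$, let $h$ be the restriction of $g$ to the set where $|g|>\zeta2^{-r/2}$. This set has at most $2^{n-0.998k}$ elements. In both cases Lemma \ref{UP}a) gives $\|h\|^2\le\zeta^{5/2}$.

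In the first case $\|h\|_\infty\le2^{-n/2}\|\hat h\|_1\le2^{-r/2}\|h\|^2/\zeta\le\zeta^{3/2}2^{-r/2}$. In the second case $\|\hat h\|_\infty\le\zeta^{3/2}2^{-k/2}$ in the same way.

Put $\tilde g=g-h-\alpha\one_{\{0\}}-\beta2^{-n/2}$, choosing the constants so that $\tilde g$ and its transform vanish at $0$. Then $|\alpha|\lesssim2^{-r/2}$ and $|\beta|\lesssim2^{-k/2}$. Away from $0$ these two terms change the function by $O(2^{-k}2^{-r/2})$ and its transform by $O(2^{-r}2^{-k/2})$. This gives $\|\tilde g-g\|\le\zeta$, the bounds (\ref{tame}) for $\tilde g/2$, and b). Finally, $\|\tilde g\|_1\le\|g\|_1+\zeta2^{n/2}$, and $\|g\|_1\le2^{n/2-3k/8}$ for $g\in\cP$. The remaining claims follow.
\end{IEEEproof}

For a binary linear code $V$ of length $\ell$, let $V^{(n)}$ be the set of tuples $(c_1,\ldots,c_\ell)$ of words in $\F^n$ whose entries in each of the $n$ coordinates form a word of $V$. Given functions $f_1,\ldots,f_\ell$, put
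\begin{equation}\label{T}
T_V=2^{r(\ell/2-\dim V)}\sum_{V^{(n)}}\prod_if_i(c_i)
=2^{k(\ell/2-\dim V^\perp)}\sum_{(V^\perp)^{(n)}}\prod_i\hat f_i(u_i).
\end{equation}
The second form follows by Poisson summation. If $V$ is a direct sum on disjoint sets of positions, then $T_V$ is the corresponding product. Otherwise $V$ is \emph{indecomposable}. The following lemma is proved in the appendices.

\begin{lemma}\label{TV}
Let $f_1,\ldots,f_\ell$ be regular, where $\ell\le k^{1/2+\epsilon/12}$.

a) $|T_V|\le1$ for all $V$.

b) If $V$ is indecomposable, $\ell\ge2$, and $V$ is neither the repetition code nor the even weight code, then $T_V$ is negligible.

c) If all but at most $k^{1/2-\epsilon/6}$ of the $f_i$ are strong, then $|T_V|\le2^{-k^{1.05}}$ for all but at most $2^{2k^{1-\epsilon/12}}$ codes $V$.
\end{lemma}

For a primal sequence $y$ and a dual sequence $y'$, possibly complex, define
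\[\cK(y+y')=\ip y{y'}+\sum_wa_w(e^{y_w}-1-y_w)+\sum_wa'_w(e^{y'_w}-1-y'_w).\]
Here $a'_w$ is $a_w$ for the dual side, and the inner product is bilinear. The argument of $\cK$ is understood as the pair $(y,y')$.

\begin{theorem}\label{mom}
Let $g_1,\ldots,g_\ell\in\cP\cup\cD$, where $\ell\le k^{1/2+\epsilon/12}$ and at most $k^{1/2-\epsilon/6}$ of the $g_i$ are exceptional. Then $\E\prod_iX(\tilde g_i)$ has modulus at most $2^{O(\ell\log k)}$, and up to a negligible error it equals
\[\frac{\partial^\ell}{\partial z_1\cdots\partial z_\ell}\exp\cK\Bigl(\sum_iz_ig_i\Bigr)\Big|_{z=0}.\]
\end{theorem}
\begin{IEEEproof}
Words spanning a space of dimension $b$ all lie in $C$ with probability $\pi_b=\prod_{i<b}(2^k-2^i)/(2^n-2^i)$. As in \cite{LM}, we use M\"obius inversion on the subspaces of $\F^\ell$. It gives $\pi_{\dim U}=\sum_{V\supseteq U}\varpi_{\dim V}$, where
\[\varpi_b=\sum_{j\ge0}(-1)^j2^{\binom j2}\genfrac{[}{]}{0pt}{}{\ell-b}{j}_2\pi_{b+j}=2^{-rb}\bigl(1+O(2^{\ell-k})\bigr).\]
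Take $U$ to be the least code with $(c_1,\ldots,c_\ell)\in U^{(n)}$. Since $X(\tilde g)=2^{r/2}\sum_{c\in C}\tilde g(c)$, we get
\[\E\prod_iX(\tilde g_i)=\sum_V\bigl(1+O(2^{\ell-k})\bigr)T_V,\]
with $T_V$ formed from the $\tilde g_i$. Lemma \ref{TV} applies at the cost of a factor $2^\ell$.

If $V$ has a summand of length one, then $T_V=0$. Call $V$ \emph{principal} if it is a direct sum of repetition codes and even weight codes of lengths at least two. By Lemma \ref{TV}a) and b), every non-principal $T_V$ is negligible. There are at most $2^{\ell^2}$ codes $V$. By Lemma \ref{TV}c), the total contribution of the non-principal ones is therefore negligible too.

There are at most $(2\ell)^\ell$ principal codes. A summand of length two gives $\ip{\tilde g_i}{\tilde g_j}$, which is $\ip{g_i}{g_j}+O(\zeta)$. A repetition code on $j\ge3$ positions gives $2^{r(j/2-1)}\sum_c\prod\tilde g_i(c)$. To estimate it, bound two factors by their norms and the others by their maxima. By Lemma \ref{corr}, the result is $O(2^j\zeta)$ if one of the $g_i$ is in $\cD$, and $\sum_wa_w\prod g_i(w)+O(j2^j\zeta)$ if all are in $\cP$. The dual statement holds for an even weight code, by (\ref{T}). These values are the mixed derivatives of $\cK(\sum z_ig_i)$ at $0$. Summing their products over all partitions of the positions gives the derivative of the exponential.
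\end{IEEEproof}

The events $c\in C$, for $c\ne0$, have probability $\pi_1=2^{-r}+O(2^{-n})$ and equal negative covariances. Hence, for every function $h$,
\begin{equation}\label{var}
\E X(h)^2\lesssim\|h\|^2.
\end{equation}

\section{A weighted ensemble of codes}\label{sec:ens}

Put $K=k^{\epsilon/200}$. The following definitions are made on each side separately. Let $d$ be the least integer with $\sum_{w\le d}a_w>K^3$. Let $t_0=(d-1)/(n-d)$, which corresponds to $p=(d-1)/(n-1)$. On the dual side define $t^*$ by $n\omega=0.32k$. On the primal side let $t^*$ be the image of this number under $t\mapsto\bar t$. Put
\begin{gather*}
\psi_t(w)=2^{\rho/2}(1+t^2)^{-n/2}t^w,\qquad Z_t^2=\sum_{w=d}^{d'}a_wt^{2w},\qquad g_t(w)=Z_t^{-1}t^w\one_{[d,d']}(w),\\
m_t=\sum_ww\,a_wg_t(w)^2,\qquad\xi(w)=1+\frac{|w-d|}{d'-d}.
\end{gather*}
The numbers $a_w\psi_t(w)^2$ form the binomial distribution with parameters $n$ and $\omega$. The sequence $\psi_t$ on one side and $\psi_{\bar t}$ on the other stand for the same function.

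\begin{lemma}\label{est}
We have $t_0<t^*$, and the following hold for $t_0\le t\le t^*$.

a) On the dual side, $2\le d\le0.23k+1$ and $t\le0.44$. On the primal side,
\[0.517\sqrt{nk}\le n/2-d\le0.59\sqrt{nk},\qquad t\gtrsim1,\qquad1-t\asymp\sqrt{k/n},\qquad\sum_{w\le d}a_w\lesssim K^3.\]

b) $g_t(d)\lesssim K^{-3/2}$. In particular, $g_t$ is in $\cP$ or $\cD$.

c) $Z_t^{-2}\sum_{w>d'}a_w\xi(w)^4t^{2w}$ is negligible.

d) On the dual side, if $n\omega\le0.235k$, then $g_t$ has negligible norm on $w>0.24k$. If $n\omega\ge0.235k$, then $\xi^2(\psi_t-g_t)$ has negligible norm.
\end{lemma}
\begin{IEEEproof}
a) On the dual side $a_0+a_1\le5$, and Lemma \ref{UP}b) bounds $d$ from above. Also $\omega\le0.16$, so $t\le0.44$. By Chernoff's bound, $\psi_{t^*}$ has negligible norm outside $[d,d']$.

By (II), the same function has negligible norm on the primal weights $w<d$. On the primal side its binomial distribution has mean at most
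\[n/2-\sqrt{0.32\cdot0.84\,nk}\le n/2-0.518\sqrt{nk}\]
and standard deviation at most $\sqrt n/2$. This gives the upper bound for $d$. It also shows that the primal $\psi_{t^*}$ has negligible norm outside $[d,d']$. The lower bound for $d$ follows from $2^{-k}<\exp(-2(n/2-d)^2/n)$. Thus $d\ge0.08n$ and $a_d\lesssim a_{d-1}$. The estimates for $t$ follow from the formulas for $t_0$ and $t^*$. On both sides $pn\le d$ at $t_0$ and $pn>n\omega$ at $t^*$; moreover $pn\ge n/2-0.31\sqrt{nk}$ at the primal $t^*$. Hence $t_0<t^*$.

b) We have $g_t(d)^{-2}=\sum_{w=d}^{d'}a_wt^{2(w-d)}$. Comparison with a geometric series gives $K^3<a_d(n-d)/(n-2d)$. On the dual side this gives $a_d\gtrsim K^3$, which suffices. On the primal side it gives $a_d\sqrt{n/k}\gtrsim K^3$, and each of the first $\lfloor\sqrt{n/k}\rfloor$ terms of the sum is $\gtrsim a_d$.

c) The expression increases with $t$. At $t^*$ the binomial probability of $w>d'$ is negligible and the mean of $\xi^8$ is $O(1)$. Apply the Cauchy--Schwarz inequality.

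d) The ratio of the norms of $g_t$ above and below $0.24k$ increases with $t$, and it is negligible at $n\omega=0.235k$. The second claim follows from Chernoff's bound and c).
\end{IEEEproof}

We now normalize the sequences in (A) and (B). Let $s_t=m_t$ in case (A), and $s_t=(p-\omega)n=pn(1-t)/(1+t^2)$ in case (B). Put
\[G^\infty_t(w)=\frac{\varphi_t(w)t^w}{s_tZ_t},\qquad G_t=G_t^\infty\one_{[d,d']},\qquad D_t=\sum_{w<d}a_wG_t^\infty(w).\]
By (\ref{tel}), all partial sums of $\sum_wa_w\varphi_t(w)t^w$ are non-negative. In particular $D_t\ge0$. Summation by parts gives, for every $t\in(0,1)$,
\begin{equation}\label{mono}
\sum_wa_wy_w\varphi_t(w)t^w\ge0\quad\text{if $y$ is non-negative and non-increasing.}
\end{equation}

\begin{lemma}\label{obs}
Let $t_0\le t\le t^*$.

a) $\|G_t\|_*\lesssim1$, and $|\varphi_t(w)|\lesssim k\,\xi(w)s_t$ for all $w$.

b) If $y$ is non-negative and non-increasing on $[d,d']$, then $\ip y{G_t}\ge-y_dD_t$.

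c) $\ip{g_t}{G_t}\ge1-2g_t(d)D_t$.
\end{lemma}
\begin{IEEEproof}
a) On the primal side $s_t\asymp n$ in case (A). In case (B) we have $s_t\asymp\sqrt{nk}\asymp d'-d$ and $|pn-d|\lesssim\sqrt{nk}$. So $|\varphi_t|\lesssim\xi s_t$, which gives both claims.

On the dual side, the ratio of consecutive terms $a_wt^{2w}$ is at most $nt^2/(w+1)$. Hence $\|wg_t\|\lesssim\max(d,nt^2)$. In case (A) we have $m_t\ge d$, and $m_t\ge n\omega-1$ by Lemma \ref{est}c). In case (B) we have $s_t\asymp pn\ge\max(d/2,nt^2)$. In both cases $\|G_t\|\lesssim1$ and $|\varphi_t(w)|\lesssim(1+w)s_t$. Since $a_w\ge1$ on $[d,d']$, the entries of $G_t$ are bounded too.

b) Apply (\ref{mono}) after extending $y$ by $y_d$ below $d$ and by $0$ above $d'$.

c) In case (A) the inner product is $1$. In case (B), apply (\ref{tel}) with $t^2$ in place of $t$ to get $\ip{g_t}{\varphi_tg_t}\ge s_t-d\,a_dg_t(d)^2$. Also $s_tD_t=(1-p)d\,a_dg_t(d)$, and $1-p\ge1/2$.
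\end{IEEEproof}

Fix an absolute constant $\gamma\in(0,1)$ such that $\sqrt{2-2\gamma}\,\|G_t\|\le1/2$ in all cases. Starting from $t_0$, let $t_{i+1}$ be the first $t\in(t_i,t^*]$ with $\ip{g_{t_i}}{g_t}=\gamma$, as long as there is one. We call the $t_i$ \emph{nodes}. For each $t\in[t_0,t^*]$ some node satisfies $\|g_{t_i}-g_t\|\le\sqrt{2-2\gamma}$.

\begin{lemma}\label{net}
a) $0\le\ip{g_{t_i}}{g_{t_j}}\le\gamma^{|i-j|}$, and $g_{t_i}(d)\lesssim\gamma^iK^{-3/2}$.

b) There are $O(\sqrt{k\ln k})$ nodes. Only $O(\sqrt{k^{1-\epsilon}\ln k})$ of the dual $g_{t_i}$ are exceptional.
\end{lemma}
\begin{IEEEproof}
The function $\Phi(\theta)=\ln\sum_{w=d}^{d'}a_we^{\theta w}$ is convex. With $\theta=\ln t$ and $\theta'=\ln t'$ we have $m_t=\Phi'(2\theta)$ and
\[\ln\ip{g_t}{g_{t'}}=\Phi(\theta+\theta')-\tfrac12\Phi(2\theta)-\tfrac12\Phi(2\theta').\]

a) For $\theta\le\theta'\le\theta''$, convexity gives $\Phi(\theta+\theta'')+\Phi(2\theta')\le\Phi(\theta+\theta')+\Phi(\theta'+\theta'')$. This means that $\ip{g_t}{g_{t''}}\le\ip{g_t}{g_{t'}}\ip{g_{t'}}{g_{t''}}$, and the first claim follows. Since $g_{t_i}/g_{t_0}$ is non-decreasing on $[d,d']$, we have $g_{t_i}(d)/g_{t_0}(d)\le\ip{g_{t_0}}{g_{t_i}}\le\gamma^i$.

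b) Convexity also gives $2\ln(1/\gamma)\le\ln(t_{i+1}/t_i)\,(m_{t_{i+1}}-m_{t_i})$. By the Cauchy--Schwarz inequality, the number of nodes in $[t,t']$ is
\[O\Bigl(1+\sqrt{\ln(t'/t)\,(m_{t'}-m_t)}\Bigr).\]
On the primal side this is $O(\sqrt k)$. On the dual side, $t\le n^{-1/2}$ implies $a_dg_t(d)^2\ge2/3$, so by a) there are $O(1)$ such nodes. For the others $\ln(t'/t)\le\ln k$ and $m_{t'}\le k$.

Suppose that $n\omega\ge d+k^{1-\epsilon}$ on the dual side. The binomial probability of $w\le d$ is then at most $\exp(-k^{1-2\epsilon})$. So both $g_t(d)$ and $\|g_t-\psi_t\|$ are $O(\exp(-k^{1-2\epsilon}/2))$. The function $\psi_t$ is positive, so $\|\psi_t\|_1=2^{n/2}(1-\omega)^{n/2}\le2^{n/2}\exp(-k^{1-\epsilon}/2)$. Hence $g_t$ is strong. At $n\omega=d+k^{1-\epsilon}$ we have $m_t\le d+k^{1-\epsilon}+1$, and the last claim follows from the count above.
\end{IEEEproof}

On the primal side define
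\[f=4\ln K\cdot\one_{[1,d)}+K\sum_ig_{t_i},\]
and define $f'$ by the same formula on the dual side. Write $f'=f'_1+f'_2$, where $f'_1$ is $K$ times the sum of the non-exceptional $g_{t_i}$. By Lemma \ref{net},
\begin{equation}\label{norms}
\|f\|,\ \|f'\|\lesssim K(k\ln k)^{1/4},\qquad\|f'_2\|\lesssim K(k^{1-\epsilon}\ln k)^{1/4}.
\end{equation}
Since $\|g_{t_i}g_{t_j}\|\le g_{t_j}(d)$ for the entrywise product, we also have
\begin{equation}\label{small}
\max_{w\ge d}f_w\lesssim K^{-1/2},\qquad\|f^2\one_{[d,d']}\|\lesssim K^{1/2},
\end{equation}
and likewise for $f'$. Thus $f/k\in\cP$ and $f'_1/k,f'_2/k\in\cD$, and $f'_1/k$ is not exceptional. Let $\tilde f,\tilde f'_1,\tilde f'_2$ be $k$ times their corrections from Lemma \ref{corr}.

Let $q$ and $q'$ be the least even integers above $K^{12}k^{1/2}$ and $K^{12}k^{1/2-\epsilon/4}$. The Taylor polynomial $\exp_q(x)=\sum_{i\le q}x^i/i!$ of even degree is positive on the real line. So
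\[W=\exp_q\bigl(-X(\tilde f)-X(\tilde f'_1)\bigr)\,\exp_{q'}\bigl(-X(\tilde f'_2)\bigr)\]
is a positive weight on codes. We write $\E_W[\,\cdot\,]=\E[W\,\cdot\,]/\E W$, and $\Pr_W$ for the corresponding probability. For a primal sequence $G$ put
\[\mu(G)=-\sum_wa_wG_w(1-e^{-f_w})-\ip G{f'},\qquad Y(G)=X(G)-\mu(G).\]
For a dual sequence interchange $f$ and $f'$. Both $\mu$ and $Y$ are linear on each side, and $|\mu(G)|\le k^{0.3}\|G\|$.

\begin{theorem}\label{tilt}
a) $\E_W|X(h)|^{3/2}\le2^{k^{0.6}}\|h\|^{3/2}$ for every function $h$.

b) For $G\in\cP\cup\cD$,
\[|\E_WY(G)|\le k^{-1},\qquad\E_W|Y(G)|^{3/2}\lesssim1,\qquad{\Pr}_W\bigl(|Y(G)|>K^{1/2}\bigr)\le k^{-100}.\]
\end{theorem}
\begin{IEEEproof}
Let $G\in\cP$; the other case is the same. Put $\mu=\mu(G)$ and
\[F(z_1,z_2,z_3)=\cK(-z_1f-z_1f'_1-z_2f'_2+z_3G),\qquad\Xi=e^{F-\mu z_3},\qquad M=e^{F(1,1,0)}.\]
For $|z_1|,|z_2|\le2$ and $|z_3|\le1$, all entries in the argument of $\cK$ have modulus at most $8\ln K+2$. By (\ref{norms}) and $|e^y-1|\le|y|e^{|y|}$, the derivative of $\cK$ in a direction $h$ is $O(K^9(k\ln k)^{1/4}\|h\|)$ there. Hence
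\begin{equation}\label{F}
|F|\le K^{11}k^{1/2},\qquad|F(1,z_2,z_3)-F(1,1,0)|\le K^{11}k^{1/2-\epsilon/4}.
\end{equation}

Let $0\le b\le10^9$. We have $4(q+q')+b\le k^{1/2+\epsilon/12}$ and $4q'+b\le k^{1/2-\epsilon/6}$. So Theorem \ref{mom} applies to every monomial of $W^4$ and of $W(X(\tilde G)-\mu)^b$. The absolute values of their coefficients sum to $2^{O(q\log k)}$. Therefore $\E W^4\le2^{O(q\log k)}$, and up to a negligible error
\[\frac1{b!}\E\bigl[W(X(\tilde G)-\mu)^b\bigr]=\sum_{i\le q,\ j\le q'}[z_1^iz_2^jz_3^b]\,\Xi.\]
The sum over all $i,j$ is $[z_3^b]\,\Xi(1,1,z_3)$. By Cauchy's estimates and (\ref{F}), the terms with $j>q'$, summed first over all $i$, contribute at most $2^{-q'}M\exp(K^{11}k^{1/2-\epsilon/4}+|\mu|)$. The terms with $i>q$ and $j\le q'$ contribute at most $2^{1-q}M\exp(2K^{11}k^{1/2}+|\mu|)$. These two errors and the negligible one are all below $k^{-200}M$. Finally,
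\[\Xi(1,1,z)=M\exp\Bigl(\sum_wa_we^{-f_w}\bigl(e^{zG_w}-1-zG_w\bigr)\Bigr).\]
The exponent is $O(z^2)$, and it has modulus at most $1$ for $|z|\le1$ because $f\ge0$. Thus $\E W\ge M/2$. Moreover, $\E_W(X(\tilde G)-\mu)^b$ is $O(k^{-200})$ for $b=1$ and $O(1)$ for all $b\le10^9$.

Part a) follows from H\"older's inequality, the bounds for $\E W^4$ and $\E W$, and (\ref{var}). For b), write $Y(G)=(X(\tilde G)-\mu)+X(G-\tilde G)$. Apply a) to the second term. For the first term use the moment bounds, with Markov's inequality and $b=10^9$ for the last claim.
\end{IEEEproof}

\section{Probability of undetected error in the weighted ensemble}\label{sec:pue}

We first show that the weight moves every $X(G_t)$ in the required direction.

\begin{lemma}\label{bias}
On both sides, in both cases, and for $t_0\le t\le t^*$, we have $\mu(G_t)\le D_t-K/3$.
\end{lemma}
\begin{IEEEproof}
Let $f^+$ be the one of $f,f'$ on the side of $G_t$, and let $f^-$ be the other. Since $|1-e^{-y}-y|\le y^2/2$ for $y\ge0$, (\ref{small}) gives
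\[\mu(G_t)=-\ip{G_t}{f^+}-\ip{G_t}{f^-}+O(K^{1/2}).\]
For a node near $t$, Lemma \ref{obs}c) and the choice of $\gamma$ give $\ip{g_{t_i}}{G_t}\ge1/2-2g_t(d)D_t$. For the other nodes we use Lemma \ref{obs}b). With Lemma \ref{net}a) this gives
\[\ip{G_t}{f^+}\ge K/2-O(K^{-1/2})D_t.\]
It remains to show that $\ip{G_t}{f^-}\ge-o(1)(1+D_t)$. The term $\one_{[1,d)}$ of $f^-$ contributes a negligible amount, by (I) or (II). We consider the nodes of $f^-$, of which there are fewer than $k/K$.

Let $G_t$ be primal, and let $x$ be a dual node. If $n\omega\le0.235k$ at $x$, then $\ip{g_x}{G_t}$ is negligible by Lemma \ref{est}d) and (I). Otherwise $g_x$ is at negligible distance from $\psi_x$, which is $\psi_{\bar x}$ on the primal side. By Lemma \ref{obs}b), $\ip{\psi_{\bar x}}{G_t}\ge-\psi_{\bar x}(d)D_t$. Here $\psi_{\bar x}(d)\le\ip{\psi_{\bar x}}{\one_{[0,d]}}$, which is negligible by (II).

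Let $G_t$ be dual, and let $x$ be a primal node. If $n\omega\le0.235k$ at $t$, then $\ip{g_x}{G_t}$ is again negligible. Otherwise $G_t$ is at negligible distance from $G_t^\infty$, by Lemmas \ref{est}d) and \ref{obs}a). By Lemma \ref{AB}b), on the primal side $G_t^\infty$ is a positive multiple of $\varphi_{\bar t}(w)\bar t^{\,w}$ for the other case. So (\ref{mono}) gives $\ip{g_x+g_x(d)\one_{[0,d)}}{G_t^\infty}\ge0$, with the primal $d$. The added term contributes a negligible amount by (II).
\end{IEEEproof}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $1\le k<n$, there is a binary linear $[n,k]$ code $C$ for which both $C$ and $C^\perp$ are proper.
\end{theorem}
\begin{IEEEproof}
By duality we may assume that $k\le r$. If $n\ge5\cdot2^k$, apply Theorem \ref{explicit}. Otherwise (\ref{range}) holds. By Lemma \ref{AB}, it suffices to find a code for which (A) and (B) hold for $0<t\le t^*$ on both sides. We show that on each side this has $\Pr_W$-probability $1-o(1)$.

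First we exclude light words. We have $\sum_{1\le w<d}A_w=X(\one_{[1,d)})+\sum_{1\le w<d}a_w$. Apply Theorem \ref{tilt}b) to $K^{-3/2}\one_{[1,d)}$, and use (I) or (II) for the inner product in $\mu$. This gives
\[\E_W\sum_{1\le w<d}A_w=K^{-4}\sum_{1\le w<d}a_w+o(1)=o(1).\]
So with probability $1-o(1)$,
\begin{equation}\label{dist}
A_w=0\quad\text{for }1\le w<d.
\end{equation}

Next we bound $Y$ uniformly in $t$. Let $H_t=G_t^\infty\one_{[d,n]}$. By Lemmas \ref{est}c) and \ref{obs}a), $\|H_t-G_t\|$ is negligible. Using a dot for the derivative with respect to $\ln t$, we have for $w\ge d$
\[\dot H_t(w)=\Bigl(w-m_t-\frac{\dot s_t}{s_t}\Bigr)H_t(w)+\frac{\dot\varphi_t}{s_t}\,\frac{t^w}{Z_t}.\]
In case (A), $\dot\varphi_t=0$ and $\dot s_t=2\|(w-m_t)g_t\|^2\le2(d'-d)s_t$. In case (B), both $|\dot s_t|/s_t$ and $\dot\varphi_t/s_t$ are $\lesssim1/(1-t)\lesssim d'-d$. Moreover, $(d'-d)\ln(t^*/t_0)\lesssim k^2$ on both sides.

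Rescale $\ln t$ linearly to a parameter $\tau\in[0,1]$. By the same two lemmas, $\partial_\tau H_t$ is the sum of a sequence on $[d,d']$ with $\|\cdot\|_*\lesssim k^2$ and a sequence of negligible norm. Theorem \ref{tilt} gives $\E_W|Y(\partial_\tau H_t)|^{3/2}\lesssim k^3$. So with probability $1-o(1)$,
\[\int_0^1|Y(\partial_\tau H_t)|^{3/2}\,d\tau\le k^4.\]
By H\"older's inequality, $Y(H_t)$ then varies by at most $1$ on every $\tau$-interval of length $k^{-9}$. By Theorem \ref{tilt} and the union bound, with probability $1-o(1)$ we also have $|Y(H_t)|\lesssim K^{1/2}$ at all multiples of $k^{-9}$. Hence this bound holds for all $t\in[t_0,t^*]$.

When these events occur, (\ref{dist}) and Lemma \ref{bias} give
\[X(G_t^\infty)=Y(H_t)+\mu(H_t)-D_t\le-K/3+O(K^{1/2})<0.\]
This proves (A) and (B) on $[t_0,t^*]$.

Finally, let $t<t_0$. Then $pn\le d$, so (B) follows from (\ref{dist}). Divide (A) by $t^d$. By (\ref{dist}) the left side is non-decreasing in $t$. The right side is a multiple of $t^{1-d}(1+t)^{n-1}$, which is non-increasing on $(0,t_0]$. So (A) at $t_0$ implies (A) at $t$.
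\end{IEEEproof}

\section{Summary and future work}\label{sec:sum}

We have shown that proper $[n,k]$ codes exist for all but finitely many pairs $(n,k)$; for $k=n$ the whole space is proper. For large $n$, a code and its dual can be made proper simultaneously. For every $k$ we have given explicit proper codes of all lengths $n\ge\frac94\,4^{\lfloor k/2\rfloor}$.

The full conjecture remains open. The proof of Theorem \ref{main} is effective, but we have not computed $n_0$, and the value it gives is far beyond any computer search. The remaining lengths seem to need a different argument. It would also be of interest to find an efficient construction at fixed rate, and to treat codes over larger alphabets.

\section*{Appendix 1\\ Proof of Lemma \ref{TV}a) and b)}

Choose an information set $B$ of $V$, of size $b$. The other positions are given by a matrix $A$, whose rows are indexed by the positions outside $B$ and whose columns are indexed by $B$. Let $R$ be its rank. Put $F=\bigotimes_{j\in B}f_j$ and $G=\bigotimes_{i\notin B}f_i$. Then $T_V=2^{r(\ell/2-b)}\sum_yF(y)G(Ay)$.

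Let $A_*F(z)$ be the sum of $F(y)$ over all $y$ with $Ay=z$. Parseval's identity gives
\begin{equation}\label{push}
\|A_*F\|^2=2^{n(b-R)}\sum_{u\in(\operatorname{im}A^T)^{(n)}}\prod_{j\in B}\hat f_j(u_j)^2.
\end{equation}
Let $I$ index a basis of the rows and $I'$ a basis of the columns. The Cauchy--Schwarz inequality gives $T_V^2\le\alpha\beta$, where
\begin{equation}\label{ab}
\alpha=\sum_z\prod_{i\in I}f_i(z_i)^2\prod_{i\notin B\cup I}2^rf_i(z_i)^2,\qquad
\beta=\sum_u\prod_{j\in I'}\hat f_j(u_j)^2\prod_{j\in B\setminus I'}2^k\hat f_j(u_j)^2.
\end{equation}
In these sums the variables indexed by $I$ and $I'$ are free, and they determine the others. By (\ref{tame}), $\alpha,\beta\le1$. This proves a).

If $V$ is indecomposable and $\ell\ge2$, then any given position $i$ can be placed in $I$. In that case we also have
\begin{equation}\label{one}
|T_V|\le\|f_i\|.
\end{equation}

For b) we need another lemma. Write $\nu^\#=2^{n/2}\hat\nu$.

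\begin{lemma}\label{prod}
Let $0<\rho<n$ be real, and put $\kappa=\min(\rho,n-\rho)$.

a) Let $f_1,f_2,f_3$ be symmetric of norm at most $1$, with $\|f_2\|_\infty\le2^{-\rho/2}$ and $\|\hat f_3\|_\infty\le2^{-(n-\rho)/2}$. Then $h=2^{\rho/2}f_1f_2$ satisfies $2^{(n-\rho)/2}\|\hat h\hat f_3\|\lesssim2^{-\kappa/100}$.

b) Let $\nu$ be symmetric, with $0\le\nu\le2^{-\rho}$ and $\sum\nu\le1$. Then $\sum_u|\nu^\#(u)|^3\lesssim2^{n-\rho-\kappa/100}$. The convolution of three such functions is everywhere $O(2^{-\rho-\kappa/100})$.
\end{lemma}
\begin{IEEEproof}
a) We may assume that $\kappa$ is large. Let $\delta=2^{-\kappa/100}$, and put
\[E=\{|f_2|>\delta2^{-\rho/2}\},\qquad E'=\{|\hat f_3|>\delta2^{-(n-\rho)/2}\}.\]
One of these symmetric sets has at most $2^{1.02\kappa}$ elements, and so lies in $B_{0.23\kappa}$. The other has at most $2^{n-0.98\kappa}$ elements. By Lemma \ref{UP}a), the transform of $h\one_E$ has norm $O(2^{-0.04\kappa})$ on $E'$. The norm of $h$ outside $E$ is at most $\delta$. So is the norm of $2^{(n-\rho)/2}\hat h\hat f_3$ outside $E'$. The claim follows.

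b) Take $f_1=f_2=\sqrt\nu$ and $f_3=h=2^{\rho/2}\nu$ in a). This gives $\sum|\nu^\#|^4\lesssim2^{n-\rho-\kappa/50}$, while $\sum|\nu^\#|^2\le2^{n-\rho}$. Apply the Cauchy--Schwarz inequality. The last claim follows by Fourier inversion and H\"older's inequality.
\end{IEEEproof}

We prove Lemma \ref{TV}b) in three steps.

\emph{Step 1: words of weight two.} For regular $f_1,f_2$ let $f_1\circ f_2=2^{r/2}f_1f_2$, and let $f_1\star f_2$ have transform $2^{k/2}\hat f_1\hat f_2$. Both functions satisfy (\ref{tame}). The first satisfies (P), since $\|f_1\circ f_2\|_1\le2^{r/2}$. The second satisfies (D), since $|\hat f_2|\le2^{-0.51k}$ outside $B_{0.33k}$ by symmetry and Lemma \ref{UP}b). So both are regular. By Lemma \ref{prod}a) and its dual, $(f_1\circ f_2)\star f_3$ and $(f_1\star f_2)\circ f_3$ have negligible norm.

Suppose that $\ell\ge3$ and that $V^\perp$ has a word of weight two, with support $\{i,j\}$. Puncture $V$ at $j$ and replace $f_i$ by $f_i\circ f_j$. This preserves $T_V$ and indecomposability. If $V$ has a word of weight two, do the same with $V^\perp$ and $\star$. Repeat as long as possible.

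If the result of one kind of product is ever used in the other kind, then $T_V$ is negligible by (\ref{one}). Suppose that this does not happen and that we reach length two. Both kinds of product were used, since $V$ is neither a repetition code nor an even weight code. Then
\[T_V=\ip{f_1\circ f_2}{f_3\star f_4}=\ip{(f_1\circ f_2)\star f_3}{f_4}\]
for some regular $f_1,\ldots,f_4$, and this is negligible. We may therefore assume that both $V$ and $V^\perp$ have minimum distance at least three.

\emph{Step 2: singular matrices.} Suppose that the rows of $A$ are dependent for some information set. A row $i\notin I$ is the sum of at least two rows in $I$, say $j$, $j'$, and possibly others. In $\alpha$, bound the factors of all other dependent rows by $1$, and sum over $z_j$ and $z_{j'}$ first. We get
\[\alpha\le2^r\|f_i^2*f_j^2*f_{j'}^2\|_\infty,\]
which is negligible by Lemma \ref{prod}b). If the columns are dependent, then $\beta$ is negligible in the same way.

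\emph{Step 3: invertible matrices.} Now $A$ is invertible for every information set. So $T_V=\sum_yF(y)G(Ay)$, and $|T_V|\le\prod\|f_i\|$ for arbitrary functions $f_i$.

Suppose first that some $f_i$ satisfies (P). Split every function into pieces of \emph{levels} $j=r,\ldots,n$. The piece of level $j$ is the restriction to the set where $2^{-j-1}<f_i^2\le2^{-j}$; for $j=n$ we drop the lower bound. This set is symmetric and has at most $2^{j+1}$ elements. Expand $T_V$ into $(k+1)^\ell=2^{o(k)}$ terms. Consider one term, and let $j$ be its least level.

If $j\ge n-k/1000$, then the piece of the function satisfying (P) has squared norm at most $2^{-j/2}\zeta2^{n/2}\le\zeta^{1/2}$. So the term is negligible.

Otherwise $\min(j,n-j)\ge k/1000$. Let $i$ be a position of level $j$, and let $E$ be the set carrying its piece. Choose an information set that avoids $i$. Row $i$ has at least two ones; let $\nu_1,\nu_2$ be the squares of the pieces at two of these columns. By the Cauchy--Schwarz inequality, the square of the term is at most
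\[\sum_yF(y)^2\one_E\bigl((Ay)_i\bigr)\le\|\nu_1*\nu_2*\one_E\|_\infty.\]
Apply Lemma \ref{prod}b) with $\rho=j$ to $\nu_1$, $\nu_2$ and $2^{-j-1}\one_E$. It shows that the term is negligible.

It remains to consider the case where all $f_i$ satisfy (D). We use the second form in (\ref{T}). The parts of the $\hat f_i$ outside $B_{0.33k}$ can be discarded. Split the rest into levels $j\ge k$. Since $B_{0.33k}$ contains fewer than $k$ weights, each function has fewer than $k$ non-zero pieces. We have $|B_{0.33k}|\le2^{1+0.65n}$, so a piece of level at least $0.7n$ has negligible norm. In every other term the least level satisfies $\min(j,n-j)\ge0.6k$, and the previous argument applies to $V^\perp$. This proves Lemma \ref{TV}b).

\section*{Appendix 2\\ Proof of Lemma \ref{TV}c)}

Let $s=\lceil k^{0.1}\rceil$, and let $L$ be the least power of $3$ with $L\ge k^{0.2}$. We first show that every regular $f$ satisfies
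\begin{equation}\label{mix}
\sum_u|(f^2)^\#(u)|^L\le\eta^{-1}.
\end{equation}
Put $\nu_0=f^2$, $m_0=k$, and $\nu_{i+1}=\nu_i*\nu_i*\nu_i$. Suppose that $\nu_i\le2^{m_i-n}$ with $0<m_i\le n/2$. Lemma \ref{prod}b) gives $\sum|\nu_{i+1}^\#|\le2^{m_{i+1}}$, and hence $\nu_{i+1}\le2^{m_{i+1}-n}$, where $m_{i+1}=0.99m_i+O(1)$. For $3^i=L$ we get $m_i\le kL^{-0.009}+O(1)\le k^{1-3\epsilon}$. This proves (\ref{mix}).

Fix an information set for each $V$, and keep the notation of Appendix 1. Let $A'$ be the submatrix of $A$ formed by the rows and columns whose functions are strong. Call $V$ \emph{dense} if $A'$ has a set $S$ of $s$ rows such that every non-empty sum of them has weight at least $sL$.

Suppose that $V$ is not dense, and take a maximal set of rows of $A'$ with this weight property. It has fewer than $s$ rows. Every other row of $A'$ is at distance less than $sL$ from their span. We can specify $V$ by giving $B$, the entries of $A$ outside $A'$, the maximal set with its entries, and the other rows. So the binary logarithm of the number of such $V$ is at most
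\[\ell\bigl(k^{1/2-\epsilon/6}+2+2s+sL\log_2(\ell+1)\bigr)\le2k^{1-\epsilon/12}.\]

Now let $V$ be dense. The rows in $S$ remain independent when fewer than $sL$ columns of $A'$ are deleted. So there are disjoint sets $J_1,\ldots,J_L$ of columns of $A'$, each of which forms an invertible $s\times s$ matrix with $S$. Let $J$ be their union and $O=B\setminus J$. Write $A_J,A_O$ and $F_J,F_O$ for the corresponding parts of $A$ and $F$. Let $R_O$ be the rank of $A_O$, and put $\lambda=|J|+R_O-R$. We give two bounds for $T_V$.

First, choose $I'$ in (\ref{ab}) to extend a basis of the columns of $A_O$. Then $\lambda$ of the columns outside $I'$ lie in $J$, and their functions are strong. Hence
\begin{equation}\label{b1}
|T_V|\le\eta^\lambda.
\end{equation}

Second, let $\Psi=(A_O)_*F_O$. By (\ref{push}) and (\ref{tame}), $\|\Psi\|^2\le2^{r(|O|-R_O)}=2^{r(b-R-\lambda)}$. Write $G=G_SG'$, where $G_S=\bigotimes_{i\in S}f_i$. In the following sums, $y$ runs through $(\F^n)^J$, $v$ runs through $(\operatorname{im}A_O)^{(n)}$, and $z=A_Jy+v$. By the Cauchy--Schwarz inequality,
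\[\Bigl(\sum_{y,v}F_J(y)\Psi(v)G(z)\Bigr)^2\le\Bigl(\sum_{y,v}F_J(y)^2\Psi(v)^2|G_S(z)|\Bigr)\Bigl(\sum_{y,v}|G_S(z)|\,G'(z)^2\Bigr).\]

Let $\nu$ be the image of the measure $F_J^2$ under $y\mapsto(A_Jy)_S$. It is the convolution of $L$ measures, one for each $J_l$. The transform of each is a rearrangement of $\bigotimes_{j\in J_l}(f_j^2)^\#$. By Fourier inversion, H\"older's inequality and (\ref{mix}), we have $\|\nu\|_\infty\le2^{-ns}\eta^{-s}$. So the first factor is at most $\|\Psi\|^2\,2^{-ns}\eta^{-s}\|G_S\|_1$.

In the second factor, each $z\in(\operatorname{im}A)^{(n)}$ occurs $2^{n\lambda}$ times. Choosing a row basis that contains $S$, we bound this factor by $2^{n\lambda}2^{-r(\ell-b-R)}\|G_S\|_1$.

The functions in $S$ are strong, so $\|G_S\|_1\le\eta^s2^{ns/2}$. Multiplying the two bounds by $2^{r(\ell-2b)}$, we obtain
\begin{equation}\label{b2}
T_V^2\le2^{k\lambda}\eta^s.
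\end{equation}

If $\lambda\le sk^{-3\epsilon}/2$, then (\ref{b2}) gives $|T_V|\le\eta^{s/4}$. Otherwise (\ref{b1}) gives $|T_V|\le2^{-sk^{1-6\epsilon}/2}$. In both cases $|T_V|\le2^{-k^{1.05}}$. This proves Lemma \ref{TV}c).

\end{document}
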